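\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\F}_r}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The equation $x^p+y^p=z^r$ over cyclotomic $\Z_r$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fermat equations, Frey abelian varieties, cyclotomic towers}
\subjclass[2020]{Primary 11D41; Secondary 11G30, 11R23}

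\begin{abstract}
Let $p\ge5$ and $r\ge3$ be distinct primes. We prove that $x^p+y^p=z^r$ has only finitely many proper solutions, up to units, in the cyclotomic $\Z_r$-extension of any real abelian field. Under hypotheses on class groups, we extend a non-existence theorem of Billerey, Chen, Dieulefait and Freitas from $\Q$ to such fields of infinite degree. The main tool is a finiteness criterion for the points on double covers of Darmon's Frey curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $r$ be distinct odd primes. By a solution of
\begin{equation}\label{eq}
x^p+y^p=z^r
\end{equation}
over a field $F\subset\overline{\Q}$ we mean a solution $(a,b,c)$ in algebraic integers of $F$. It is \emph{non-trivial} if $abc\ne0$, and \emph{proper} if $a$ and $b$ generate the unit ideal.

Darmon \cite{Dar} proposed to study \eqref{eq} through Frey abelian varieties of dimension $(r-1)/2$. In this way Billerey, Chen, Dieulefait and Freitas \cite[Theorem~1]{BCDF} proved that, if $r\ge5$ is regular and $p>C(r)$, there is no non-trivial proper solution over $\Q$ with $r\mid ab$ and $2\nmid ab$. For $r=5$, Chen and Koutsianas \cite{CK} reached the optimal range of exponents and also treated the case $2\mid ab$, $5\nmid ab$. The modularity step was completed in \cite{MPV}. In December 2026, OpenAI released a proof of Beal's conjecture, with a formalization in Lean \cite[Theorem~1.1]{Beal}: the equation $A^k+B^l=C^m$ has no solution in coprime positive integers when $k,l,m\ge3$. This settles \eqref{eq} over $\Q$.

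This paper concerns fields of infinite degree. Over a number field, the argument of Darmon and Granville \cite{DG} gives finitely many proper solutions up to units. Over a $\Z_r$-extension it breaks down twice. The units produce infinitely many covering curves, and the analogue of Faltings' theorem is only a conjecture (see Mazur \cite{Maz} and Zarhin--Parshin \cite{ZP}). Nor does the $abc$ conjecture give finiteness there, since even its uniform version bounds the height of a solution only in terms of the discriminant of the field it generates.

We first prove the missing finiteness theorem for a family of curves, and then show that finitely many of these curves account for all solutions of \eqref{eq}. Write $\Q_\infty$ for the $\Z_r$-extension of $\Q$. Our main result needs no regularity hypothesis and no divisibility condition.

\begin{theorem}\label{T:finite}
Let $p\ge5$ and $r\ge3$ be distinct primes, $F$ a real abelian number field and $d\ne0$ an integer of $F$. Then the non-trivial proper solutions $(a,b,c)$ of
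\[
x^p+y^p=dz^r
\]
over $F\Q_\infty$ give only finitely many ratios $a/b$.
\end{theorem}

Two proper solutions with the same ratio differ by units. The theorem becomes false if one allows $p=3$ or non-real $F$ (Remark~\ref{R:sharp}).

We turn to non-existence. Put $K_n=\Q(\zeta_{r^{n+1}})^+$ and $K_\infty=\bigcup K_n$, and write $\fr$ for the unique prime above $r$ in any subfield of $K_\infty$. Let $\kappa(p,r)$ be the supremum of the $r$-ranks of the class groups of the fields $\Q(\zeta_{pr^{n+1}})$, $n\ge0$. It is finite by the theorem of Ferrero and Washington \cite{FW}. The next result contains the theorem of \cite{BCDF}.

\begin{theorem}\label{T:large}
Let $r\ge5$ be a regular prime and $n\ge0$. There is a constant $C(r,n)$ with the following property. For every prime $p>C(r,n)$, equation \eqref{eq} has no non-trivial proper solution over $K_n$ with $\fr\mid ab$ and $2\nmid ab$. If moreover $\kappa(p,r)\le n$, it has no such solution over $K_\infty$.
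\end{theorem}

Call $(p,r)$ a \emph{regular pair} if $r$ has even order modulo $p$ and does not divide the relative class number of $\Q(\zeta_{pr})$. Examples are $(7,5)$, $(13,5)$ and $(11,7)$, by the tables in \cite{Was}. For regular pairs the parity condition can be dropped.

\begin{theorem}\label{T:regular}
Let $(p,r)$ be a regular pair with $p>r\ge5$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq} has no non-trivial proper solution over $\Q_\infty$ with $\fr\mid ab$.
\item If $p$ exceeds an effective constant depending only on $r$, then every non-trivial proper solution over $K_\infty$ has $a/b\in K_0$, and there is none over $\Q_\infty$ with $\fr\nmid c$.
\end{enumerate}
\end{theorem}

We use \cite{Beal} only in the last step of Theorem~\ref{T:regular}, after proving that $a/b\in\Q$. One would like to exclude all non-trivial proper solutions over $K_\infty$ for every large $p$. We do not prove this: our method cannot exclude points in the first layers of the tower when $\kappa(p,r)$ is large.

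The curves we use are due to Tautz, Top and Verberkmoes \cite{TTV}. They are double covers of Darmon's Frey curves, but here the curve is fixed and the solution is a point on it. We combine descent by $1-\zeta_r$ with $r$-adic integration, as McCallum \cite{McC} did for Fermat curves over $\Q$, and we compute with Kummer's logarithmic derivative. The new step is to perform the descent on twists of the curve by roots of unity of large order. The relative class number of $\Q(\zeta_{pr})$ was brought to bear on \eqref{eq} over $\Q$ by Mih\u{a}ilescu \cite{Mih}. The proof of Theorem~\ref{T:large} over a fixed $K_n$ follows \cite{Dar} and \cite{BCDF}, and ends with an argument as in \cite{FKS}.

\section{A finiteness criterion}

Let $r$ be an odd prime, $N$ a positive integer prime to $r$, and $S$ a finite set of prime numbers other than $r$. Choose roots of unity $\xi_n$ of order $r^{n+1}$ with $\xi_{n+1}^r=\xi_n$. Put
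\[
L_n=\Q(\zeta_N,\xi_n),\qquad L_\infty=\bigcup L_n,\qquad \lambda=1-\xi_0 .
\]
The extension $L_\infty/L_0$ is totally ramified above $r$ and unramified elsewhere. Its Galois group is generated by $\gamma\colon\xi_n\mapsto\xi_n^{1+r}$. By \cite{FW} and \cite[Proposition~13.23]{Was}, the number
\[
\kappa=\sup_n\big(\dim_{\F_r}\Cl(L_n)/r+\#\{\text{primes of $L_n$ above $S$}\}\big)
\]
is finite. Let $H_n\subset L_n^\times/L_n^{\times r}$ be the group of classes whose valuation is divisible by $r$ at every prime not above $S$. A bar denotes complex conjugation, and $H_n^-$ is the subgroup on which it acts by inversion.

\begin{definition}
A pair $(\tau,\varepsilon)$ of non-zero elements of $L_l$ is \emph{admissible of level $l$} if $\tau$ is real, $\tau(1-\tau)$ is a unit at every prime not above $S$, and $\varepsilon$ is a unit at the primes above $r$ whose class lies in $H_l$.
\end{definition}

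To such a pair we attach the smooth projective curve of genus $r-1$, with coordinates $(w,y)$,
\begin{equation}\label{curve}
C\colon\quad y^2=z^2-2sz+1,\qquad\text{where } z=\varepsilon w^r,\quad s=1-2\tau .
\end{equation}
Note that $1-s^2=4\tau(1-\tau)$ is a unit above $r$.

\begin{theorem}\label{T:crit}
Let $(\tau,\varepsilon)$ be admissible of level $l$. Then $C(L_\infty)$ is finite. More precisely, $C(L_\infty)=C(L_m)$ whenever
\begin{equation}\label{bound}
(r-1)r^{m-1}\ge\kappa+r^l+\kappa r^l .
\end{equation}
\end{theorem}

The proof compares the sizes of $r-1$ abelian logarithms. For a point of $C$ which is new in some layer, the first or the last logarithm is the largest (Lemma~\ref{L:local}). A descent shows that this never happens for a new point of the Jacobian (Corollary~\ref{C:bal}).

Class groups enter only through the following lemma. A class in $H_n$ is \emph{primary} if its $r$-th root generates an extension which is unramified above $r$.

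\begin{lemma}\label{L:class}
The group $H_n^-/\langle\xi_n\rangle$ and the group of primary classes in $H_n$ have dimension at most $\kappa$. In particular, both are killed by $(\gamma-1)^\kappa$.
\end{lemma}

\begin{proof}
The classes whose valuations above $S$ are also divisible by $r$ map to $\Cl(L_n)[r]$, and the kernel comes from the units. For a unit $u$, the quotient $u/\bar u$ is a root of unity. This gives the first bound. The primary classes define an abelian extension of exponent $r$, unramified outside $S$ and with cyclic inertia groups. This gives the second. Finally, $\gamma$ acts unipotently on both groups.
\end{proof}

For the rest of the section fix an admissible pair and $m\ge l$. Put
\[
n=m+1,\qquad \sigma=\gamma^{r^m},\qquad X=\xi_m,\qquad \pi=X-1,\qquad e=(r-1)r^m .
\]
Thus $\sigma$ generates $\Gal(L_n/L_m)$ and $\sigma\xi_n=\xi_0\xi_n$. For a prime $v\mid r$, normalize $v(\pi)=1$, so that $v(r)=e$, and write $|\cdot|$ for the absolute value. Let $E$ be the completion of the maximal unramified extension of $L_{m,v}$ and $\calO$ its ring of integers. Then $\calO/r=\Fbar[X]/(\pi^e)$. We assume:
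\begin{equation}\label{star}
\text{$s$ and $\varepsilon$ are $r$-th powers in $\calO/r$ for every $v\mid r$, and $r\ge5$ if $m=0$.}
\end{equation}
This holds when $m>l$, and in particular under \eqref{bound}.

\subsection{Logarithms}
Let $J$ be the Jacobian of $C$. The automorphism $[\xi_0]\colon w\mapsto\xi_0w$ has a conic as quotient, so it gives an action of $\Z[\xi_0]$ on $J$. It fixes the points $0_\pm=(0,\pm1)$ and the points $\infty_\pm$ at infinity, where $y/z=\pm1$.

The differentials $\omega_k=w^{k-1}dw/y$, $1\le k\le r-1$, are holomorphic. Let $\log_k$ be the $v$-adic logarithm on $J$ attached to $\omega_k$. It commutes with $\gamma^{r^l}$, and $\log_k([\xi_0]Q)=\xi_0^k\log_kQ$. If $P,P'$ lie in an open disc in $C$, then $\log_k(P'-P)$ is obtained by integrating $\omega_k$ term by term on that disc \cite[\S3]{KRZ}.

The locus $|w|\le1=|y|$ is a union of residue discs with parameter $w$. On it we put
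\begin{equation}\label{Phi}
\Phi_k=w^k\sum_{j\ge0}\frac{(-r)^j}{k^{j+1}}\Big(z\frac{d}{dz}\Big)^j\frac1y\ \equiv\ \frac{w^k}{ky}\pmod r .
\end{equation}
Then $d\Phi_k=\omega_k$, and $\Phi_k$ is a power series with integral coefficients on each residue disc. Since $P$ and $[\xi_0]P$ lie in the same residue disc,
\[
(\xi_0^k-1)\log_k(P-0_+)=\log_k([\xi_0]P-P)=(\xi_0^k-1)\Phi_k(P).
\]
So $\log_k(P-0_+)=\Phi_k(P)$ on this whole locus.

\begin{definition}
A point $R\in J(L_n)$ is \emph{balanced} if, for every $v\mid r$, the maximum of the numbers $|\log_kR|$ is non-zero and is attained at $k=1$ or at $k=r-1$.
\end{definition}

\begin{lemma}\label{L:local}
Let $P=(w,y)\in C(L_n)$ with $\sigma P\ne P$, and put $a_k=\log_k(\sigma P-P)$. If $|w|\le1$, then $a_1\ne0$ and $|a_k/a_1-w^{k-1}|<1$ for all $k$. In all cases, $\sigma P-P$ is balanced.
\end{lemma}

\begin{proof}
The map $(w,y)\mapsto(1/w,y/z)$ replaces $\varepsilon$ by $1/\varepsilon$ and $\omega_k$ by a unit multiple of $\omega_{r-k}$. So it suffices to prove the first assertion. The points $P$ and $\sigma P$ have the same reduction. If $|y|=1$, then $a_k=\Phi_k(\sigma P)-\Phi_k(P)$. Hence $a_k/(\sigma w-w)$ has the same reduction as $w^{k-1}/y$, and we are done.

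Suppose $|y|<1$. Then $w$, $z$ and $z-s$ are units, and $z=s\pm\sqrt{s^2-1+y^2}$ is an integral power series in $y^2$ with unit linear coefficient. Let $\varpi=\xi_n-1$. As $|\sigma\varpi-\varpi|=|\lambda|$, we have
\[
|\sigma\alpha-\alpha|\le|\alpha\lambda/\varpi|\qquad\text{for all }\alpha\in E(\xi_n).
\]
By \eqref{star}, the ring $\calO[\xi_n]/(\varpi^{2r+1})$ is $\Fbar[\varpi]/(\varpi^{2r+1})$, and $s,\varepsilon$ are constants in it. Write $w=w_0+w_1\varpi+w_2\varpi^2+\cdots$ in this ring. Then $y^2$ is a unit times $w_1^r\varpi^r+w_2^r\varpi^{2r}$. Since $r$ is odd, $w_1=0$, and so $|\sigma w-w|\le|\lambda\varpi|$. If $|y|^2<|r|$, then also $w_2=0$, and so $|\sigma w-w|\le|\lambda\varpi^2|$.

Put $\rho=|\sigma y-y|$ and $\beta=\max(|y|,|r|^{1/2})$. We have
\[
\rho|y|=|\sigma z-z|=|r|\,|\sigma w-w|,\qquad \rho\le|y\lambda/\varpi| .
\]
Thus $\rho\neq0$ and $\rho|y|<|r\lambda|$. If $|y|^2<|r|$, multiplying the two relations gives $\rho^2<|r\lambda^2|$. In both cases $\rho<|r\lambda|/\beta$.

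Let $\psi=1/(z(z-s))$, an invertible integral power series in $y$. Then $\omega_k=r^{-1}w^k\psi\,dy$. The $j$-th derivative of $w^kf(y)$ is $w^k\nabla^jf$, where $\nabla=d/dy+ky\psi/r$. On the closed disc of radius $\beta$ about $y=0$, the operator $\nabla$ has norm at most $\beta/|r|$. Recall that $|j!|\ge|\lambda|^{j-1}$ for $j\geq 1$. Hence the Taylor series of $w$ at $P$ converges on the open disc of radius $|r\lambda|/\beta$, and differs there from $w(P)$ by less than $|\lambda|$. It parametrizes an open disc in $C$. This disc contains $\sigma P$, because distinct $r$-th roots of a unit are at distance $|\lambda|$. Integrating term by term and using the same estimates, we find that $ra_k/(\sigma y-y)$ has the same reduction as $w^k\psi(P)$. The assertion follows.
\end{proof}

\subsection{Descent on twists}
For $1\le i\le r-1$ put
\[
M_i=\{Q\in J(L_n):\sigma Q=[\xi_0]^iQ\}.
\]
The substitution $w=\xi_n^iw'$ turns $C$ into a curve $C_i$ over $L_m$, given by \eqref{curve} with $\varepsilon X^i$ in place of $\varepsilon$. It identifies $M_i$ with the group of $L_m$-points of the Jacobian of $C_i$.

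Consider the functions
\[
g_1=y+z-s,\qquad g_2=\frac{y+1-sz}{z},\qquad\text{with}\qquad\frac{dg_1}{g_1}=\frac{dz}{y},\qquad\frac{dg_2}{g_2}=-\frac{dz}{zy}.
\]
Their divisors are $r(\infty_--\infty_+)$ and $r(0_--0_+)$. On the conic, the divisors of $g_1,g_2,z$ are independent modulo $r$. So $\infty_+-\infty_-$ and $0_+-0_-$ form a basis of the group $J[\lambda]$, which has order $r^2$. By \cite[\S2]{Sch}, evaluating $g_1,g_2$ on divisors of $C_i$ gives an injective homomorphism
\[
\delta=(\delta_1,\delta_2)\colon M_i/\lambda M_i\longrightarrow(L_m^\times/L_m^{\times r})^2 .
\]
It commutes with $\gamma^{r^l}$, because $g_1,g_2$ are functions on $C$ defined over $L_l$.

Let $\partial=X\,d/dX$. This is a derivation of $\calO/r$ if $m\ge1$. If $m=0$, it takes values in $\calO/\pi^{r-2}$. Define $q_k$ by
\[
(1-2sz+z^2)^{(r-1)/2}=\sum_{k=0}^{r-1}q_kz^k .
\]
Then $q_0=q_{r-1}=1$ and $q_1=q_{r-2}\equiv s\pmod r$.

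\begin{lemma}\label{L:twist}
Let $Q\in M_i$ and $v\mid r$. Then $Q$ is the class of a divisor $\sum\pm(w_j,y_j)$ with $w_j\in\xi_n^i\calO^\times$ and $y_j\in\calO^\times$. The classes $\delta_1(Q),\delta_2(Q)$ lie in $H_m$. Represent them by elements $\delta_1,\delta_2$ which are units above $r$, and put
\[
z_j=\varepsilon w_j^r,\qquad h_1=\sum\pm\frac{z_j}{y_j},\qquad h_2=\sum\pm\frac1{y_j},\qquad u_k=\sum\pm\frac{z_j^k}{y_j^r}.
\]
Then $u_k$ is $X^{ik}$ times an $r$-th power in $\calO/r$, and in this ring
\begin{gather}
u_k=k\varepsilon^k(\log_kQ)^r\qquad(1\le k\le r-1),\label{f1}\\
h_1-h_1^r=\sum_{k=1}^{r-1}q_{k-1}u_k,\qquad h_2-h_2^r=\sum_{k=1}^{r-1}q_ku_k,\label{f2}\\
\partial\delta_1/\delta_1=ih_1,\qquad\partial\delta_2/\delta_2=-ih_2 .\label{f3}
\end{gather}
If $m=0$, then \eqref{f3} is to be read modulo $\pi^{r-2}$.
\end{lemma}

\begin{proof}
The equation of $C_i$ defines a projective hyperelliptic model over $\calO$. Its special fibre is integral, and is singular only at the two points with $y=0$. By \eqref{star}, $s$ and $\varepsilon$ are constants modulo $\pi^2$, whereas $X^i\equiv1+i\pi$. So at a singular point the equation is congruent to a unit times $\pi$ modulo the square of the maximal ideal. Thus the model is regular, and $Q$ extends to a line bundle on it.

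Write this bundle as a difference of two sufficiently ample ones. By Bertini's theorem, each has a section on the special fibre with simple zeros, all at points where $w'$ and $y$ are finite and non-zero. These sections lift to the model, and their zeros lift to $\calO$-points. This gives the required divisor.

At its points $g_1$ and $g_2$ are units, since $g_1$ and $zg_2$ divide $(s^2-1)z^2$. So $r$ divides the valuations of $\delta(Q)$ above $r$. Next, putting $y=2Y+z-1$ turns $C_i$ into
\[
\varepsilon X^iw'^r=Y(Y-1)/(\tau-Y).
\]
This curve has good reduction at all primes not above $S\cup\{r\}$. Hence $\delta(Q)\in H_m^2$.

Modulo $r$ we have $u_k\equiv\varepsilon^k(\sum\pm w_j^k/y_j)^r$. This gives the shape of $u_k$ and, with \eqref{Phi}, formula \eqref{f1}. Formula \eqref{f2} follows from $1/y=y^{-r}\sum q_kz^k$. Finally, $\partial$ kills $s$, $\varepsilon$ and $(w_j/\xi_n^i)^r$, so $\partial z_j=iz_j$. Now \eqref{f3} follows from the formulas for $dg_1/g_1$ and $dg_2/g_2$.
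\end{proof}

For $Q\in M_i$ we have $\log_kQ\in\xi_n^{ik}L_{m,v}$, so $v(\log_kQ)\in\Z\cup\{\infty\}$. Put
\[
\mu(Q)=\min_{v\mid r}\ \min_{1\le k\le r-1}v(\log_kQ),\qquad \mu'(Q)=\min_{v\mid r}\ \min_{k\in\{1,r-1\}}v(\log_kQ).
\]
Case (b) below is needed only for Theorem~\ref{T:regular}.

\begin{proposition}\label{P:key}
Let $Q\in M_i$ have infinite order. Then $\mu(Q)<\mu'(Q)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $m$ satisfies \eqref{bound};
\item $r\ge5$, $\kappa=l=m=0$, $\varepsilon=1$, $\tau\in\Q(\zeta_N)^+$, and $Q$ is defined over the field $L'=\Q(\zeta_N)^+(\xi_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M=M_i$ in case (a), and $M=M_i\cap J(L')$ in case (b). Put $T=\gamma^{r^l}-1$. For $\alpha\in L_{m,v}$ and $r\nmid j$ we have
\[
T(\xi_n^j\alpha)=\xi_n^j\big((\xi-1)\alpha+\xi\,T\alpha\big),
\]
where $\xi$ is a root of unity with $v(\xi-1)=r^l$. Also $v(T\alpha)\ge v(\alpha)+r^{l+1}-1$. So applying $T$ to $Q$ increases every $v(\log_kQ)$ by exactly $r^l$.

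Since $\sigma$ acts on $M$ as $[\xi_0]^i$, the group $M$ is a module over $\Z[\xi_{m-l}]$, with $\gamma^{r^l}$ acting as a root of unity of order $r^{m-l+1}$. Thus $T^{r^{m-l}}$ acts as a unit times $\lambda$. As $M$ is finitely generated, we may divide by a power of $T$ modulo torsion and assume that $Q\notin TM+M_{\rm tors}$. Then $T^{r^{m-l}-1}Q\notin\lambda M$. On $H_m$ we have $T=(\gamma-1)^{r^l}$, and therefore
\begin{equation}\label{prim}
(\gamma-1)^{r^m-r^l}\delta(Q)\text{ is non-trivial.}
\end{equation}

\emph{Case (a), lower bound for $\mu'$.} Apply Lemma~\ref{L:twist} to $T^\kappa Q$. By Lemma~\ref{L:class}, each $\delta_\nu/\bar\delta_\nu$ is a power of $X$ times an $r$-th power. By \eqref{f3}, the $h_\nu$ for the various $v$ come from a single element of the ring $\Z[\zeta_N,X]/r$. On this ring $\partial$ anticommutes with complex conjugation, so $h_\nu+\bar h_\nu\in\F_r$.

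The ring is the direct sum of the eigenspaces of $\partial$. Write $h^{(j)}$ for the component of $h$ with eigenvalue $j\in\F_r$. Then
\[
h_\nu^{(i)}=-\overline{h_\nu^{(-i)}}\qquad(\nu=1,2).
\]
As $u_k$ has eigenvalue $ik$ and $h_\nu^r$ has eigenvalue $0$, formula \eqref{f2} gives, at every $v$,
\[
h_1^{(i)}=u_1,\qquad h_2^{(i)}=su_1,\qquad h_1^{(-i)}=su_{r-1},\qquad h_2^{(-i)}=u_{r-1}.
\]
Thus $h_2^{(i)}=sh_1^{(i)}$ and $h_1^{(-i)}=sh_2^{(-i)}$. Since $s$ is real, conjugating the second relation gives $h_1^{(i)}=sh_2^{(i)}$. But $1-s^2$ is a unit, so all four components vanish. By \eqref{f1}, $\mu'(T^\kappa Q)\ge e/r$. Hence, by \eqref{bound},
\[
\mu'(Q)\ge e/r-\kappa r^l\ge\kappa+r^l .
\]

\emph{Case (a), upper bound for $\mu$.} Put $j_0=\kappa+r^l$, so that $rj_0\le e$. Suppose that $\mu(Q)\ge j_0$, and apply Lemma~\ref{L:twist} to $Q$. By \eqref{f1} and \eqref{f2}, $h_\nu\equiv h_\nu^r\pmod{\pi^{rj_0}}$. So $h_\nu$ is congruent to an element of $\F_r$. By \eqref{f3} there is an integer $c$, depending on $v$ and $\nu$, with $\partial(X^c\delta_\nu)\equiv0\pmod{\pi^{rj_0}}$. This means that $X^c\delta_\nu$ is an $r$-th power modulo $\pi^{rj_0}$.

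Let $V_j\subset L_{m,v}^\times/L_{m,v}^{\times r}$ be the image of the units congruent to $1$ modulo $\pi^{rj}$. We have shown that $X^c\delta_\nu\in V_{j_0}$. For $1\le j<r^m$ we have
\[
(1+\alpha\pi^j)^r\equiv1+\alpha^r\pi^{rj}\pmod{\pi^{rj+1}},
\]
so every class in $V_j$ contains a unit congruent to $1$ modulo $\pi^{rj+1}$. Since $\gamma\pi\equiv\pi\pmod{\pi^r}$, it follows that $(\gamma-1)V_j\subset V_{j+1}$. Also $\gamma-1$ kills the class of $X$. Hence $(\gamma-1)^{r^m-j_0}\delta_\nu$ lies in $V_{r^m}$ for every $v\mid r$. As $v(\lambda^r)=r^{m+1}$, this class is primary. By Lemma~\ref{L:class} it is killed by $(\gamma-1)^\kappa$, which contradicts \eqref{prim}. So $\mu(Q)<\kappa+r^l\le\mu'(Q)$.

\emph{Case (b), lower bound for $\mu'$.} Here $\delta_1,\delta_2$ may be taken in $\Q(\zeta_N)^+(X)$. Complex conjugation on this field extends to the automorphism $X\mapsto X^{-1}$ of $E$ which fixes the unramified part.

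We have $g_2\sim2/z$ at $0_+$ and $g_2\sim(s^2-1)z/2$ at $0_-$, where $z=X^iw'^r$. So $\delta(0_+-0_-)=(1,X^{-2i})$ up to real factors. Likewise $\delta(\infty_+-\infty_-)=(X^{2i},1)$ up to real factors. Since $H_0^-=\langle X\rangle$, we may add a torsion point to $Q$ and assume that both $\delta_\nu/\bar\delta_\nu$ are $r$-th powers.

By \eqref{f3}, $h_\nu+\bar h_\nu\equiv0\pmod{\pi^{r-2}}$. An element fixed by conjugation has even valuation, so $h_\nu+\bar h_\nu=0$ in $\calO/r$. The same then holds for $h_\nu-h_\nu^r$. Now $X,\dots,X^{r-1}$ is a basis of $\calO/r$ over $\Fbar$, and $u_k=c_kX^{ik}$ with $c_k\in\Fbar$. Taking the coefficient of $X^i$ and using \eqref{f2}, we get
\[
c_1+sc_{r-1}=sc_1+c_{r-1}=0 .
\]
Hence $c_1=c_{r-1}=0$, and $\mu'(Q)>0$ by \eqref{f1}.

\emph{Case (b), upper bound for $\mu$.} Suppose that $\mu(Q)>0$. Then all $c_k$ vanish. So $h_\nu\in\F_r$ by \eqref{f2}, and $2h_\nu=h_\nu+\bar h_\nu=0$. In the residue field we therefore have
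\begin{equation}\label{moments}
\sum\pm w_j^k/y_j=0\qquad(0\le k\le r).
\end{equation}
The special fibre has the form $y^2=f(w)^r$, with $f$ a separable quadratic. Its normalization is the conic $\eta^2=f(w)$, where $y=\eta^r$, and its completed local rings at the two cusps are $\Fbar[[\eta^2,\eta^r]]$. On the conic, the reduction of our divisor is the divisor of a function $\phi$, which is a unit at the cusps and at infinity.

By \eqref{moments}, the residues of $w^k\eta^{-r}d\phi/\phi$ at the two cusps sum to zero for $0\le k\le r$. Polynomials in $w$ of degree at most $r$ represent all classes modulo $f^{(r+1)/2}$. So $\eta^{2j-r}d\phi/\phi$ has residue zero at each cusp, for all $j\ge0$. Hence the expansion of $\phi$ in $\eta$ has no odd term of degree less than $r$. That is, $\phi$ is a unit in both local rings, and the line bundle $Q$ is trivial on the special fibre.

In the proof of Lemma~\ref{L:twist} we may then choose the two sections with the same reduction. This gives $Q=\sum(P_j-P_j')$ with $w(P_j)/w(P_j')\equiv1\pmod\pi$. The values of $z$, hence of $y$ and of $g_\nu$, at $P_j$ and $P_j'$ agree modulo $\pi^r$. So both classes $\delta_\nu$ are primary. They are trivial since $\kappa=0$, which contradicts \eqref{prim}.
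\end{proof}

\begin{corollary}\label{C:bal}
In case (a), the group $(\sigma-1)J(L_n)$ contains no balanced point. In case (b), the group $(\sigma-1)J(L')$ contains none.
\end{corollary}

\begin{proof}
Let $R$ be such a point, and put $Q_i=\sum_{j=0}^{r-1}[\xi_0]^{-ij}\sigma^jR\in M_i$. Then $r^{-1}\log_kQ_i$ is the component of $\log_kR$ in $\xi_n^{ik}L_{m,v}$. The component of $\log_kR$ in $L_{m,v}$ is zero. Since $1,\xi_n,\dots,\xi_n^{r-1}$ is an integral basis,
\[
\min_iv(\log_kQ_i)=e+\lfloor v(\log_kR)\rfloor .
\]
As $R$ is balanced, $\min_i\mu'(Q_i)=\min_i\mu(Q_i)<\infty$. A point $Q_i$ at which the first minimum is attained contradicts Proposition~\ref{P:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:crit}]
By Lemma~\ref{L:local} and Corollary~\ref{C:bal}, $C(L_{m+1})=C(L_m)$ for every $m$ satisfying \eqref{bound}. The set $C(L_m)$ is finite by Faltings' theorem.
\end{proof}

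\section{Application to $x^p+y^p=z^r$}

Let $p,r,F,d$ be as in Theorem~\ref{T:finite}. Choose $N$, divisible by $p$ and prime to $r$, with $F\subset L_\infty$. Let $S$ be the set of primes other than $r$ which divide $p$ or the norm of $d$. For solutions of \eqref{eq} over $K_\infty$ we take instead $N=p$ and $S=\emptyset$, so that $\kappa=\kappa(p,r)$. Write $\zeta=\zeta_p$ and put
\[
\tau=(\zeta+1+\zeta^{-1})^2,\qquad z(t)=\frac{(t-\zeta)(t-\zeta^2)}{(\zeta t-1)(\zeta^2t-1)} .
\]
As $p\ge5$, both $\tau$ and $1-\tau=-(\zeta+\zeta^{-1})(\zeta+2+\zeta^{-1})$ are real units, and $z(t)$ has degree $2$.

\begin{lemma}\label{L:lift}
There are finitely many admissible pairs $(\tau,\varepsilon)$, of a level $l$ depending only on $r$ and $\kappa$, with the following property. For every non-trivial proper solution, $z(-a/b)$ is the value of $z$ at a point of $C(L_\infty)$ for one of these pairs. If $\kappa=0$, the single pair $(\tau,1)$ of level $0$ suffices.
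\end{lemma}

\begin{proof}
Put $t=-a/b$ and $z=z(t)$. Then
\[
(1-\zeta^3z)t^2-(\zeta+\zeta^2)(1-z)t+\zeta^3-z=0 .
\]
The discriminant of this equation in $t$ is $(\zeta-\zeta^2)^2(z^2-2sz+1)$, with $s=1-2\tau$. So $z^2-2sz+1$ is a square in $L_\infty$. It remains to control $z$ modulo $r$-th powers.

Since $t$ is real, $z\bar z=1$. The factors $a+\zeta^jb$ of $dc^r$ are pairwise coprime away from $p$, so $r\mid v(z)$ for all $v\nmid prd$. For a solution over $K_\infty$, the automorphism $\zeta\mapsto\zeta^{-1}$ fixing all $\xi_n$ inverts $z$ and lies in the inertia groups above $p$. In that case $v(z)=0$ for $v\mid p$ as well. The valuations above $r$ become divisible by $r$ higher in the tower. Hence $z\in H_n^-$ for large $n$.

Each $\xi_n$ is an $r$-th power in $L_\infty$. So by Lemma~\ref{L:class}, the union $H$ of the images of the $H_n^-$ in $L_\infty^\times/L_\infty^{\times r}$ has dimension at most $\kappa$. This proves the lemma if $\kappa=0$. Otherwise choose $l$ with $r^{l-1}\ge\kappa$. Then $\gamma^{r^{l-1}}$ acts trivially on $H$. By inflation-restriction and the vanishing of $H^2(\Z_r,\F_r)$, every class in $H$ comes from $L_{l-1}^\times$. It therefore has a representative $\varepsilon\in L_l^\times$ which is a unit above $r$. The resulting pairs $(\tau,\varepsilon)$ are admissible.
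\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
By Lemma~\ref{L:lift} and Theorem~\ref{T:crit}, there are finitely many possibilities for $z(-a/b)$, and hence for $a/b$.
\end{proof}

Since $L_\infty/L_m$ has no quadratic subextension, the proof also shows that
\begin{equation}\label{layer}
a/b\in L_m,\quad\text{with $m$ depending only on $r$ and $\kappa$.}
\end{equation}

\begin{remark}\label{R:sharp}
If $a^p+b^p$ is $d$ times a unit, then multiplying $a$ and $b$ by a suitable unit gives a solution. The pairs $(a,b)=(1,\xi_n)$ thus show that Theorem~\ref{T:finite} fails for $F=\Q(\zeta_r)$ and $d=1$. For $p=3$ and $r\ge5$, take $a=2\sin(\theta+60^\circ)$ and $b=2\sin\theta$, with $\theta=360^\circ/r^n$. Then $a$ and $(a+b)/\sqrt3$ are units, and $a^2-ab+b^2=3$. So the theorem fails for $p=3$, $F=\Q(\zeta_{12r})^+$ and $d=3\sqrt3$.
\end{remark}

We now combine \eqref{layer} with the modular method.

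\begin{proof}[Proof of Theorem~\ref{T:large}]
By \eqref{layer}, it suffices to prove the following for each field $F=K_n$: only finitely many $p$ admit a non-trivial proper solution over $K_\infty$ with $a/b\in F$, $\fr\mid a$ and $2\nmid ab$. Suppose that infinitely many do, and let $p$ be a large one.

\emph{The Frey variety.} Darmon's curve $C_r^+(A/u^r)$ has the model
\[
Y^2+G(x)Y+A(x+2u)=0,\qquad G(x)=\prod_{j=0}^{(r-1)/2}\big(x+(\zeta_r^j+\zeta_r^{-j})u\big).
\]
Its discriminant is $\pm r^rA^{(r+3)/2}B^{(r-1)/2}$, where $B=u^r-A$, and its Jacobian has real multiplication by $\calO_{K_0}$; see \cite[\S1.3]{Dar} and \cite[\S4]{CK}. Let $J^+/F$ be the Jacobian for $A/u^r=a^p/c^r\in F$. For a prime $\fp$ of $K_0$, let $\rho_\fp$ be the associated two-dimensional representation of $G_F$. Its determinant is the cyclotomic character $\chi$.

The function $Y^2/(x+2u)$ shows that the difference of the two points at infinity has order $r$. So, if $\fr_0$ denotes the prime of $K_0$ above $r$,
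\begin{equation}\label{eis}
\bar\rho_{\fr_0}^{\rm ss}=1\oplus\bar\chi .
\end{equation}

Let $\fl\nmid r$ be a prime of $F$. It is unramified in $K_\infty$, so we can choose $u$ such that $A,B,u$ are integral and pairwise coprime at $\fl$, with $p\mid v_\fl(AB)$. If $\fl\nmid AB$, then $J^+$ has good reduction. This applies to at least one prime above $2$.

If $\fl\mid AB$, the special fibre is nodal. In characteristic $2$ this holds because $G$ is separable. In odd characteristic it holds because $G^2-4A(x+2u)$ reduces to $G^2$ or to $(x^2-4u^2)\prod_{j\ge1}(x-(\zeta_r^j+\zeta_r^{-j})u)^2$. The family is smooth where $rAB\ne0$, so the thickness of each node is a multiple of $v_\fl(AB)$. By \cite{SGA}, $J^+[p]$ extends to a finite flat group scheme at $\fl$.

At $\fr$ we have $v_\fr(a^p/c^r)\ge p$. As $A/u^r\to0$, the curve tends to a stable curve with two rational components. Reduction is locally constant on the moduli space of stable curves. So for large $p$ the variety $J^+$ has potentially totally toric reduction at $\fr$. Locally at $\fr$, each $\rho_\fp$ is then a non-split extension of $\psi$ by $\psi\chi$, with $\psi^2=1$. As $\rho_\fp$ is semisimple by Faltings, it is absolutely irreducible.

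\emph{Modularity and level lowering.} The field $F$ is real abelian, with one prime above $r$. At that prime $\bar\chi$ is non-trivial, and $\rho_{\fr_0}$ has a one-dimensional quotient of finite order. Together with \eqref{eis} and irreducibility, these are the hypotheses of Skinner--Wiles \cite[Theorem~A]{SW}. Hence $J^+$ is modular.

The variety $J^+$ is semistable away from $\fr$, becomes semistable over a quadratic extension, and has good reduction at a prime above $2$. By \cite[Theorem~2]{BCDF}, $\bar\rho_\fp$ is irreducible for $\fp\mid p$ and $p$ large. (The hypotheses on endomorphisms in that theorem serve only to make the determinant cyclotomic.) It is finite at $p$ and unramified outside $\fr p$. By the level lowering theorems of Fujiwara, Jarvis and Rajaei, combined as in \cite[Theorem~7]{FS}, it arises from a Hilbert newform $f$ over $F$ of parallel weight $2$, trivial character and level dividing $\fr^2$. Some $f$ occurs for infinitely many $p$.

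\emph{Elimination.} Fix $\fl\nmid r$. If $J^+$ has bad reduction at $\fl$, then $a_\fl(f)\equiv\pm(N\fl+1)$ modulo a prime above $p$. By the Ramanujan bound \cite{Bla}, this happens for only finitely many $p$. For the others $a_\fl(f)$ is congruent to $a_\fl(J^+)$, which lies in a finite set, so the two are equal for some $p$. By \eqref{eis},
\[
a_\fl(f)\in\calO_{K_0},\qquad a_\fl(f)\equiv N\fl+1\pmod{\fr_0}\qquad\text{for all }\fl\nmid r .
\]
Likewise, a Frobenius element at $\fr$ has trace congruent to $\pm(r+1)$ for infinitely many $p$. By purity \cite{Bla}, $f$ must be a twist of the Steinberg representation at $\fr$. So its $\fr_0$-adic representation $\rho_f$ is reducible on a decomposition group at $\fr$, by \cite{Wil}.

Over $F(\zeta_r)=\Q(\zeta_{r^{n+1}})$, the representation $\rho_f$ cuts out a pro-$r$ extension which is unramified outside the unique prime above $r$. Since $r$ is regular, it does not divide the class number of this field \cite[Theorem~10.4]{Was}. So an inertia group surjects onto the Frattini quotient of the Galois group, and hence onto the whole group. As $F(\zeta_r)/F$ is ramified at $\fr$, the whole image of $\rho_f$ is the image of an inertia group at $\fr$. Thus $\rho_f$ is reducible, which is impossible for a cusp form.
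\end{proof}

\begin{lemma}\label{L:reg}
If $(p,r)$ is a regular pair, then $\kappa(p,r)=0$.
\end{lemma}

\begin{proof}
Let $A_n$ be the $r$-part of the class group of $L_n=\Q(\zeta_p,\xi_n)$, and let $G=\Gal(L_n/L_0)$. As $G$ is cyclic, the coinvariants $(A_n^-)_G$ correspond to an unramified extension $M/L_n$ which is abelian over $L_0$. Since $r$ has even order modulo $p$, complex conjugation fixes each prime of $L_0$ above $r$. It therefore preserves the inertia group of that prime in $\Gal(M/L_0)$. This inertia group maps isomorphically onto $G$, so it lies in the plus part. Hence $(A_n^-)_G$ is a quotient of $A_0^-=0$, and $A_n^-=0$. The reflection theorem \cite[Theorem~10.11]{Was} then gives $A_n^+=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:regular}]
Take a non-trivial proper solution over $K_\infty$, and put $t=-a/b$. Assume that $\fr\mid ab$ or that $p$ is large. We first show that $t\in K_0$.

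By Lemmas~\ref{L:lift} and~\ref{L:reg} and Theorem~\ref{T:crit}, there is a point $P=(w,y)\in C(L_1)$ with $w^r=z(t)$, where $\varepsilon=1$. The non-trivial automorphism of $L_1/L'$ inverts $z(t)$. After multiplying $w$ by a power of $\xi_0$, we may assume that it inverts $w$. It then sends $P$ to $\iota P$, where $\iota(w,y)=(1/w,\pm y/w^r)$ for a suitable sign. Note that $\iota^*\omega_k=\mp\omega_{r-k}$.

Suppose that $\sigma P\ne P$, and put
\[
R=(\sigma-1)(P+\iota P-2\cdot0_+)\in(\sigma-1)J(L').
\]
We show that $R$ is balanced, contrary to Corollary~\ref{C:bal}. Fix $v\mid r$, and let $t_0\in\mathbb{P}^1(\F_r)$ be the reduction of $t$. Since $p>r$, the reduction of $\zeta$ is not in $\F_r$, so $w$ is a unit. By Lemma~\ref{L:local}, $a_1^{-1}\log_kR$ has the same reduction as $w^{k-1}\mp w^{r-k-1}$. Hence the required condition holds at $v$ as soon as $1\mp w^{r-2}$ is a unit. There are three cases.

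If $t_0\in\{0,\infty\}$, that is if $\fr\mid ab$, then $w^r$ reduces to $\zeta^3$ or $\zeta^{-3}$. So the reduction of $w$ has order $p>r$, and $1\mp w^{r-2}$ is a unit.

If $t_0\notin\{0,\infty,1,-1\}$, then $z(t_0)$ is the value at $\zeta$ of a rational function over $\F_r$ which depends only on $t_0$. This function is not constant, since it takes the values $t_0^2$ at $0$ and $1$ at $1$. So $z(t_0)^{2(r-2)}\ne1$ once $p$ exceeds an effective constant, and again $1\mp w^{r-2}$ is a unit.

If $t_0=\pm1$, then $w$ reduces to $1$ and $y$ is a unit. We need only consider $\iota(w,y)=(1/w,y/w^r)$, which preserves the residue disc of $P$. On that disc, $\Phi_k+\Phi_k\circ\iota$ is an integral power series in $\nu=(w-1)^2/(w+1)^2$. Its derivative in $w$ is $(w^{k-1}-w^{r-k-1})/y$, whose reduction has a simple zero at $w=1$. So its linear coefficient in $\nu$ is a unit, and $|\log_kR|=|\sigma\nu-\nu|$ for every $k$. This is non-zero: otherwise $\sigma w=w^{\pm1}$, whence $\sigma w=w$ as $\sigma$ has odd order, and $\sigma P=P$.

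Thus $\sigma P=P$, and $t\in L_0\cap K_\infty=K_0$.

Finally, let the solution be defined over $\Q_\infty$, with $\fr\nmid c$. The last condition is automatic when $\fr\mid ab$. Then $t\in K_0\cap\Q_\infty=\Q$, so $(a,b)$ is a unit multiple of a pair $(a_0,b_0)$ of non-zero coprime rational integers. The integer $a_0^p+b_0^p$ is prime to $r$. Its valuation at every other prime is divisible by $r$, because those primes are unramified in $\Q_\infty$. So it is a non-zero $r$-th power, contrary to \cite[Theorem~1.1]{Beal}.
\end{proof}

\end{document}
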